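\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\Rb}{\mathbb R}\newcommand{\Zb}{\mathbb Z}
\newcommand{\Ab}{\mathbb A}\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}\newcommand{\Jc}{\mathcal J}
\newcommand{\Pc}{\mathcal P}\newcommand{\Vc}{\mathcal V}
\newcommand{\Ws}{\mathsf W}\newcommand{\Hs}{\mathsf H}
\newcommand{\PC}{\mathrm{PC}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\BUC}{\mathrm{BUC}}\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Finite sections, porous singularities\\ and the uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A stability criterion is proved for sequences of convolution type operators on $L^p(\Rb^d)$, $1<p<\infty$, in every dimension. Coefficients and truncations may be discontinuous on arbitrary porous sets, such as Lipschitz surfaces or the Cantor set, and symbols may have arbitrary point singularities of Mikhlin type. For $p=2$ the symbols may be singular on fractals as well. Such a sequence is stable exactly when each of its snapshots is invertible. On $L^2(\Rb)$, porosity of the two singular sets is necessary and sufficient for this criterion to hold. The proof uses the fractal uncertainty principle to show that convolutions are band-dominated in a metric adapted to the singularities. We obtain a Fredholm criterion, a version of Kozak's theorem for singular integral operators, and a criterion for a Galerkin method on Lipschitz domains. We also answer five questions of Mascarenhas, Santos and Seidel on multiplier algebras.
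\end{abstract}

\section{Introduction}

Let $1<p<\infty$, and let $A$ be an operator on $L^p(\Rb^d)$ built from multiplication operators $aI$ and Fourier convolution operators $W^0(b)$. The finite section method replaces the equation $Au=v$ by
\[\chi_{\Omega_n}A\chi_{\Omega_n}u_n=\chi_{\Omega_n}v,\qquad n=1,2,\dots,\]
with growing sets $\Omega_n$. Its success depends on the \emph{stability} of the operators $A_n=\chi_{\Omega_n}A\chi_{\Omega_n}+(1-\chi_{\Omega_n})I$: for large $n$ they must be invertible, with uniformly bounded inverses.

For intervals on the line, Mascarenhas, Santos and Seidel \cite{MSS} reduced stability to the invertibility of certain limits of $\{A_n\}$, called snapshots. Their stated aim was a criterion for the widest possible classes of spaces, symbols and coefficients. The discontinuities of their symbols are jumps and slow oscillations, which become piecewise constant under magnification. This leaves out a symbol as simple as $|\xi|^{i}$, all multidimensional singular integrals, and data with jumps along a Cantor set. We treat all of these at once.

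For $g=(y,s,\eta)\in G:=\Rb^d\times(0,\infty)\times\Rb^d$ consider the isometry
\[(U_gf)(x)=s^{-d/p}e^{i\eta\cdot x}f((x-y)/s).\]
A \emph{snapshot} of $\Ab=\{A_n\}$ is a $*$-strong limit of $U_{g_k}^{-1}A_{n_k}U_{g_k}$, where $n_k\to\infty$ and the $g_k\in G$ are arbitrary. Here $*$-strong means that the operators and their adjoints converge strongly.

Write $d_E$ for the distance to a nonempty closed set $E$. We consider uniformly bounded functions $a_n$, $b_n$ which satisfy, outside their \emph{singular sets} $E_n$, $F_n$,
\begin{equation}\label{data}
d_{E_n}|\nabla a_n|\le C,\qquad d_{F_n}^{|\alpha|}|\partial^\alpha b_n|\le C_\alpha\quad\text{for all }\alpha,
\end{equation}
with constants independent of $n$. Let $\Ac$ be the closed algebra generated by the sequences tending to zero in norm and by all such $\{a_nI\}$ and $\{W^0(b_n)\}$, subject to the following conditions.
\begin{itemize}
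\item The sets $E_n$ are uniformly porous.
\item The sets $F_n$ have bounded cardinality, or $p=2$ and they are uniformly porous on lines.
\end{itemize}
Porosity is defined in Section \ref{SPor}. Different generators may have different singular sets.

\begin{thm}\label{TMain}
A square matrix $\Ab$ with entries in $\Ac$ is stable if and only if each of its snapshots is invertible.
\end{thm}

No uniform bound for the inverses of the snapshots is assumed. On the line the two kinds of porosity coincide, and for $p=2$ the hypothesis is exact.

\begin{thm}\label{TSharp}
Let $E,F\subset\Rb$ be closed and nonempty. The criterion of Theorem \ref{TMain} holds on $L^2(\Rb)$ for all sums of products of data \eqref{data} with $E_n=E$, $F_n=F$ if and only if both $E$ and $F$ are porous.
\end{thm}

Section 2 introduces the function classes, answers the questions of \cite[Remark 4]{MSS}, reviews earlier work, and proves the key estimate. Section 3 proves the two theorems and draws consequences. It also gives a variant that admits the uniformly continuous symbols of \cite{MSS} and the projection onto piecewise constant splines. Section 4 compares the results with previous ones.

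\section{Basic notions}

We use $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\widehat{W^0(b)f}=b\hat f$. The algebra of Fourier multipliers on $L^p$ is $M^p$. The letters $C$ and $\gamma$ denote positive constants, independent of $n$, that may change from line to line. By \emph{interpolation} we mean the Riesz--Thorin bound $\|T\|_p\le\|T\|_2^\gamma\|T\|_q^{1-\gamma}$, where $p\ne q$ lies between $2$ and $q$. Fix a smooth $\varphi$ with $0\le\varphi\le1$, equal to $1$ for $|x|\le1/2$ and supported in $|x|<1$.

\subsection{Porous sets and coefficients}\label{SPor}

A set $E$ is \emph{$\nu$-porous} if every closed ball, of any radius $r$, contains a point with $d_E\ge\nu r$. It is \emph{$\nu$-porous on lines} if every segment of length $r$ contains such a point. ``Uniformly'' means with one $\nu>0$. Boundaries of bounded Lipschitz domains, the Koch curve and the middle-thirds Cantor set are porous. Finite sets are porous on lines.

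Put $E(s)=\{d_E\le s\}$. Porous sets are null, by the Lebesgue density theorem. Both kinds of porosity are invariant under translations and dilations, and pass to finite unions with a controlled constant. We also need the following fact.
\begin{itemize}
\item[(P)] Let $E$ be $\nu$-porous, and let $E'\subset E(Cs)$ be a closed set that satisfies the $\nu$-porosity condition for radii $r\le s$. Then $E'$ is porous, with a constant depending only on $\nu$ and $C$.
\end{itemize}
Indeed, for $s\le r\le2Cs/\nu$ use a ball of radius $s$, and for larger $r$ use the porosity of $E$.

The sequences $(a_n)$ and $(b_n)$ allowed in the definition of $\Ac$ are called \emph{admissible}. For instance, $(\chi_{\Omega_n})$ is admissible if the boundaries $\partial\Omega_n$ are uniformly porous. So is a function with arbitrary bounded constant values on the gaps of the Cantor set. Enlarging a singular set preserves \eqref{data}. Hence finitely many generators always have common singular sets.

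\subsection{Multiplier classes}

Suppose that the $F_n$ have bounded cardinality. Take a Whitney partition of unity for $\Rb^d\setminus F_n$ and group its members according to a nearest point of $F_n$. This splits an admissible $b_n$ into boundedly many translates of Mikhlin multipliers. So $(b_n)$ is bounded in every $M^q$, $1<q<\infty$.

For a multiplier $b$, let $b^{[r]}$ be the multiplier whose kernel is that of $b$ times $\varphi(x/r)$. Equivalently, $b^{[r]}=b*r^d\Phi(r\,\cdot)$ with a Schwartz function $\Phi$ of integral one. Thus $\|b^{[r]}\|_{M^q}\le C\|b\|_{M^q}$. If $|b|+d_F|\nabla b|\le C$, then $|b(\xi)-b(\xi-\zeta)|\le C|\zeta|/d_F(\xi)$, and therefore
\begin{equation}\label{smooth}
|b-b^{[r]}|\le C\min\{1,(r\,d_F)^{-1}\}.
\end{equation}

In the rest of this subsection $d=1$, and we compare our symbols with those of \cite{MSS}. For $\lambda\in\dot\Rb=\Rb\cup\{\infty\}$, the classes $\PC^\lambda$ and $\SO^\lambda$ consist of the bounded functions continuous on $\dot\Rb\setminus\{\lambda\}$ that have one-sided limits, respectively oscillate slowly, at $\lambda$. Slow oscillation means that the oscillation on $r\le|\xi-\lambda|\le2r$ tends to $0$ as $r\to0$; for $\lambda=\infty$ use $r\le|\xi|\le 2r$ and $r\to\infty$. These classes generate closed algebras $\PC$ and $\SO$. Further, $\BUC$ denotes the bounded uniformly continuous functions, and brackets denote generated closed algebras. For an algebra $\mathcal D\subset L^\infty$, let $\mathcal D_p$ be the $M^p$-closure of the set of $b\in\mathcal D$ that lie in $M^q$ for all $q$ near $p$. For $p=2$ the last condition is omitted.

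\begin{prop}\label{PApprox}
Every $b\in[\PC,\SO,\BUC]_p$ is an $M^p$-limit of sums of an admissible symbol with finite singular set and a member of $\BUC_p$.
\end{prop}

\begin{proof}
We may assume $b\in M^q$ with $q$ suitable for interpolation. Take $0\le\phi\in C_c^\infty(\Rb)$ of integral one, and for $\lambda\in\Rb$ put
\[b^\lambda(\xi)=\int b(\lambda+e^u(\xi-\lambda))\phi(u)\,du.\]
This symbol is admissible with singular set $\{\lambda\}$, and $\|b^\lambda\|_{M^q}\le\|b\|_{M^q}$. Since $b$ oscillates slowly on each side of $\lambda$, we have $b-b^\lambda\to0$ at $\lambda$.

Given $\eps>0$, there is a finite set $F$ such that $b$ is uniformly within $\eps$ of a function that is uniformly continuous outside every neighborhood of $F$. Choose a Bochner--Fej\'er polynomial $P(x)=\sum\beta_\lambda e^{i\lambda x}\ge0$ with mean value one and $|1-\beta_\lambda|<\eps$ for $\lambda\in F$. Put $\varphi_\lambda=\varphi((\cdot-\lambda)/\delta)$ and $\theta=\sum\beta_\lambda\varphi_\lambda$. The kernel of $\theta$ has $L^1$-norm $\int|\check\varphi(x)|P(x/\delta)\,dx$, which tends to $\|\check\varphi\|_1$ as $\delta\to0$. Now
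\[b-\Big(\sum\beta_\lambda\varphi_\lambda b^\lambda+(1-\theta)b^{[r]}\Big)
=\sum\beta_\lambda\varphi_\lambda(b-b^\lambda)+(1-\theta)(b-b^{[r]}).\]
By interpolation, each term of the finite sum on the right tends to $0$ in $M^p$ as $\delta\to0$. Fix a small $\delta$. Then $|1-\theta|<\eps$ near $F$, so for large $r$ the last term has supremum norm at most $C\eps$. Its $M^q$-norm is bounded independently of $\eps$. Hence its $M^p$-norm is at most $C\eps^\gamma$.
\end{proof}

The five questions of \cite[Remark 4]{MSS} now have the following answers.

\begin{cor}\label{CQuest}
The classes $\PC^\lambda_p$, $\lambda\in\dot\Rb$, generate $\PC_p$, and the classes $\SO_p^\lambda$ generate $\SO_p$. The algebra $\SO_p$ equals the algebra $\SO_p^\diamond$ of \cite{KL}. For $p\ne2$ and $\mathcal D=C(\dot\Rb),\PC,\SO$, the inclusion $\mathcal D_p\subset\mathcal D\cap M^p$ is proper.
\end{cor}

\begin{proof}
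In the preceding proof, $b\in\PC$ gives $\varphi_\lambda b^\lambda\in\PC^\lambda$ and $c:=(1-\theta)b^{[r]}\in\PC^\infty$. The same holds with $\SO$ in place of $\PC$. This proves the first sentence.

In both cases the dilation average $c^0$ tends to $c$ uniformly, hence in $M^p$, when $\phi$ concentrates at $0$. Recall that $\SO_p^\diamond\subset\SO_p$ is generated by the functions in $\SO^\lambda\cap C^3(\Rb\setminus\{\lambda\})$ whose images under $D_\lambda,D_\lambda^2,D_\lambda^3$ tend to $0$ at $\lambda$. Here $D_\lambda=(\xi-\lambda)\frac d{d\xi}$ and $D_\infty=\xi\frac d{d\xi}$. For $b\in\SO$, both $\varphi_\lambda b^\lambda$ and $c^0$ have this property, because $\int\phi^{(k)}=0$ for $k\ge1$. So $\SO_p=\SO_p^\diamond$.

We have also seen that every member of $\PC_p\cup\SO_p$ is an $M^p$-limit of admissible symbols. The spectrum of an admissible symbol in $M^p$ is its essential range, since bounded reciprocals are again admissible. This property passes to limits, as the spectrum is continuous in a commutative Banach algebra. For $p\ne2$, Zafran \cite{Z} constructed a function in $C_0(\Rb)\cap M^p$ whose spectrum is larger than the closure of its range. This gives the last assertion, which for $C(\dot\Rb)$ goes back to \cite{FG}.
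\end{proof}

\subsection{Earlier work on finite sections}

The theory for continuous symbols on the line is due to Gohberg and Feldman \cite{GF}. Kozak \cite{Ko} treated continuous symbols in several variables and reduced stability to the invertibility of convolutions on cones. Silbermann's algebraic method \cite{Si} made jumps accessible. It was developed for convolution type operators in \cite{RSS,KMS,MSS}. Spline methods in one variable are treated in \cite{PS}.

Fredholm criteria for singular integral operators with smooth or piecewise smooth geometry rest on Simonenko's local principle \cite{Sim}; see \cite{Pl}. For slowly oscillating data on the line, see \cite{KL}.

A second line of work concerns band-dominated operators and their limit operators \cite{RRS}. Lindner and Seidel \cite{LS} showed that invertibility of all limit operators implies their uniform invertibility, and \v Spakula and Willett \cite{SW} extended this to metric spaces with property A. That theory does not apply directly here, since the Cauchy singular integral operator is not even quasi-banded \cite[Lemma 10]{MSS}. We remove this obstacle by changing the metric.

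\subsection{The fractal uncertainty principle}

A set $Y$ is $\nu$-porous on balls (on lines) \emph{from scale $r_0$ to $r_1$} if every ball of diameter (segment of length) $r\in(r_0,r_1)$ contains a point at distance at least $\nu r$ from $Y$. We use the following theorem, due to Bourgain and Dyatlov \cite{BD} for $d=1$ and to Cohen \cite[Theorem 1.1]{Co} in general.

\begin{thm}\label{TFUP}
Let $0<h<1$. Suppose that $Y_1\subset[-1,1]^d$ is $\nu$-porous on balls from scale $h$ to $1$, and that $Y_2\subset[-1/h,1/h]^d$ is $\nu$-porous on lines from scale $1$ to $1/h$. Then $\|\chi_{Y_1}W^0(\chi_{Y_2})\|_2\le Ch^\gamma$, where $C,\gamma>0$ depend only on $\nu$ and $d$.
\end{thm}

We need it for unbounded sets. For $d=1$ such a version appears in \cite{DJN}.

\begin{lem}\label{LFUP}
If $E$ is $\nu$-porous and $F$ is $\nu$-porous on lines, then
\[\|\chi_{E(s)}W^0(\chi_{F(t)})\|_2\le C(st)^\gamma\qquad(s,t>0),\]
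with constants depending only on $\nu$ and $d$.
\end{lem}

\begin{proof}
Put $c=\nu/8$. After a dilation, $t=c/2$ and $s=ch/2$, and we may assume $h<1$. The sets $E(ch)$ and $F(c)$ have the porosity required in Theorem \ref{TFUP}, with constant $c$. Choose a Schwartz function $\psi$ with $|\psi|\ge1$ on $[0,1]^d$ and spectrum in the ball of radius $c/2$.

Let $f$ have spectrum in $F(c/2)\cap Q$, where $Q$ is a cube of side $1/h$. The functions $f_k=\psi(\cdot-k)f$, $k\in\Zb^d$, have spectrum in $F(c)\cap2Q$, and $\sum\|f_k\|^2\le C\|f\|^2$. Apply Theorem \ref{TFUP}, translated and modulated, to $f_k$ on $E(ch)\cap(k+[0,1]^d)$. Summing over $k$ gives
\[\|\chi_{E(ch)}W^0(\chi_{F(c/2)\cap Q})\|_2\le Ch^\gamma.\]

Now let $u$ be supported in $E(ch/2)$, and put $\hat u_k=\psi(h\,\cdot-k)\hat u$. Then $u_k$ is supported in $E(ch)$, and $\sum\|u_k\|^2\le C\|u\|^2$. Apply the adjoint of the last estimate to $u_k$ with $Q=h^{-1}(k+[0,1]^d)$, and sum again.
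\end{proof}

\subsection{Convolutions as band-dominated operators}

Let $\rho\ge0$ be a $1$-Lipschitz function. On $\{\rho>0\}$ we use the distance ratio metric, familiar from quasiconformal geometry \cite{Vu}:
\[j(x,y)=\log\Big(1+\frac{|x-y|}{\min\{\rho(x),\rho(y)\}}\Big).\]
The inequality $\rho(y)\le\rho(x)+|x-y|$ gives both the triangle inequality and the bound $|\log\rho(x)-\log\rho(y)|\le j(x,y)$.

An operator $B$ has \emph{width} at most $R$ if $\chi_SB\chi_{S'}=0$ whenever $j(S,S')>R$. A bounded sequence is \emph{band-dominated for $(\rho_n)$} if it is a uniform limit of bounded sequences, each of uniformly bounded width. This property is preserved by sums, products, adjoints and uniform limits. We use the same terms on any space $L^p(Z)$ equipped with a measurable map $Z\to\{\rho>0\}$. Then $\chi_S$ refers to the preimage of $S$.

\begin{prop}\label{PBand}
(a) Let $E_n$ be any uniformly porous sets, and let $\kappa\in\{0,1\}$. For every admissible symbol, $\{W^0(b_n)\}$ is band-dominated for $\rho_n=\kappa+d_{E_n}$.

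(b) Let $p=2$, and let $F_n$ be uniformly porous on lines. For every admissible coefficient, scalar or Hilbert space valued, $\{a_nI\}$ is band-dominated for $(d_{F_n})$ on the Fourier side.
\end{prop}

\begin{proof}
(a) Omit the index $n$, and let $F$ be the singular set of $b$. Write $T=W^0(b)$ and $T_r=W^0(b^{[r]})$. For $s\le r$ we claim that
\begin{equation}\label{tail}
\|\chi_{E(s)}(T-T_r)\|_p+\|(T-T_r)\chi_{E(s)}\|_p\le C(s/r)^\gamma.
\end{equation}
For $p=2$, split $b-b^{[r]}$ at $d_F=t:=(sr)^{-1/2}$. The part on $F(t)$ contributes $C(st)^\gamma$ by Lemma \ref{LFUP}. The rest contributes $C/(rt)$ by \eqref{smooth}. Other $p$ follow by interpolation.

Let $\chi_k$ be the indicator of the layer $\{2^k\le\rho<2^{k+1}\}\subset E(2^{k+1})$. For $l\ge k+2$, the layers $k$ and $l$ have Euclidean distance at least $2^{l-1}$, so $T_{2^{l-1}}$ does not connect them. Thus \eqref{tail} gives
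\[\|\chi_kT\chi_l\|+\|\chi_lT\chi_k\|\le C2^{-\gamma(l-k)}.\]
The operator $T^{(m)}=\sum_{|k-l|\le m}\chi_kT_{2^{l+m}}\chi_l$ has width at most $\log(1+4^m)$. The norm of a block diagonal $k-l=\mathrm{const}$ is the supremum of the norms of its blocks. Hence
\[\|T-T^{(m)}\|\le C\sum_{i>m}2^{-\gamma i}+C(2m+1)2^{-\gamma m}\longrightarrow0.\]

(b) Repeat the argument with $x$ and $\xi$ exchanged. It uses only \eqref{smooth} and Lemma \ref{LFUP}, which also hold for Hilbert space valued functions.
\end{proof}

\section{The framework and the main results}

\subsection{Snapshots}

Conjugation by $U_g$ turns $a$ into $a(y+s\,\cdot)$ and $b$ into $b(\eta+\cdot/s)$. So conjugation by any sequence $U_{g_n}$ preserves $\Ac$. It also preserves the set of snapshots of a given sequence.

Let $\omega$ be a free ultrafilter on $\mathbb N$. Along $\omega$, the functions $d_{E_n}$ converge locally uniformly, either to $\infty$ or to $d_E$ with $E$ porous and hence null. By the Arzel\`a--Ascoli theorem, an admissible coefficient converges locally uniformly outside $E$. The same holds for symbols. Therefore the generators converge $*$-strongly;for convolutions and $p\ne2$ this uses their uniform boundedness on every $L^q$. Consequently
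\[\lim\nolimits_\omega U_{g_n}^{-1}A_nU_{g_n}\]
exists for all $\Ab\in\Ac$ and all $(g_n)$. It is a snapshot, because the $*$-strong topology is metrizable on bounded sets.

Put $\mu(B)=\inf\{\|Bf\|:\|f\|=1\}$. Vector functions carry the $\ell^p$-sum of the norms of their components. We prove a one-sided form of Theorem \ref{TMain}.

\begin{thm}\label{TLower}
Let $\Ab$ be a rectangular matrix over $\Ac$. Then $\liminf\mu(A_n)>0$ if and only if $\mu(B)>0$ for every snapshot $B$.
\end{thm}

Theorem \ref{TMain} follows by applying this to $\Ab$ and to its adjoint. Necessity is immediate from strong convergence. Sufficiency occupies the next three subsections.

\subsection{The commutative quotient}

Let $\Jc$ be the closed ideal of $\Ac$ generated by the null sequences and by the commutators of generators. A character $\tau$ of $\Ac/\Jc$ satisfies $|\tau(\Ab)|\le\limsup\|A_n\|$.

\begin{prop}\label{PChar}
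For every such $\tau$ and every matrix $\Ab$ over $\Ac$, the constant matrix $\tau(\Ab)$ is a snapshot of $\Ab$.
\end{prop}

\begin{proof}
Collect finitely many generators into vectors $a_n$, $b_n$ with common singular sets $E_n$, $F_n$. Let $\alpha,\beta$ be the vectors of their $\tau$-values. We claim that for every $\eps>0$ there are $n>1/\eps$ and $x,\xi$ with
\begin{equation}\label{flat}
|a_n(x)-\alpha|<\eps,\qquad|b_n(\xi)-\beta|<\eps,\qquad d_{E_n}(x)\,d_{F_n}(\xi)>1/\eps.
\end{equation}

Put $u_n=\varphi((a_n-\alpha)/\eps)$ and $v_n=\varphi((b_n-\beta)/\eps)$, with $\varphi$ in the appropriate dimensions. These are admissible. We have $1-u_n=\sum_i(a_n^i-\alpha^i)h_n^i$ with the admissible functions $h_n^i=(1-u_n)\overline{(a_n^i-\alpha^i)}/|a_n-\alpha|^2$. So $\tau\{u_nI\}=1$, and likewise $\tau\{W^0(v_n)\}=1$.

Suppose the claim fails. For every $n>1/\eps$ with $u_nW^0(v_n)\ne0$ there is then $s_n>0$ such that $u_n$ is supported in $E_n(s_n)$ and $v_n$ in $F_n(1/(\eps s_n))$. Take the grid of cubes of side $s_n/m$ and keep those that meet $E_n(s_n)$. Sort them into $m^d$ classes by their indices modulo $m$, and let $S_{n,i}$ be the union of class $i$. For all other $n$ put $S_{n,i}=\emptyset$.

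By (P), each $(\chi_{S_{n,i}})_n$ is admissible. For large $n$ their sum fixes $u_nW^0(v_n)$ under left multiplication, so one of these idempotents has $\tau$-value $1$. The centers of its cubes form an $s_n$-separated subset $E_n'$ of $E_n((1+\sqrt d)s_n)$. By (P), this set is porous with a constant independent of $m$. Since $S_{n,i}\subset E_n'(\sqrt d\,s_n/m)$, Lemma \ref{LFUP} and interpolation give
\[1\le\limsup_n\|\chi_{S_{n,i}}W^0(v_n)\|\le C_\eps m^{-\gamma}.\]
This is false for large $m$, and the claim follows.

Only countably many generators are needed to approximate $\Ab$. Apply \eqref{flat} to the first $k$ of them with $\eps=k^{-2}$, obtaining $n_k,x_k,\xi_k$. Put $g_k=(x_k,d_{E_{n_k}}(x_k)/k,\xi_k)$, using the common singular set of these $k$ generators. After conjugation by $U_{g_k}$, both singular sets have distance at least $k$ from the origin. By \eqref{data}, each generator tends to its $\tau$-value.
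\end{proof}

Assume now that all snapshots of $\Ab$ are bounded below. Then every $\tau(\Ab)$ is injective. So the maximal minors of $\Ab+\Jc$ generate the unit ideal of $\Ac/\Jc$, and Cramer's rule provides a left inverse of $\Ab$ modulo $\Jc$. Approximating the remainder within $1/2$, we get for large $n$
\begin{equation}\label{apriori}
\|f\|\le C\|A_nf\|+2\|K_nf\|.
\end{equation}
Here each entry of $\{K_n\}$ is a finite sum of products of generators, each product containing a factor $[a_nI,W^0(b_n)]$.

\subsection{Localization}

The next lemma combines metric sparsification \cite{CTWY} with the iteration of Lindner and Seidel \cite{LS}; compare \cite{SW}.

\begin{lem}\label{LLoc}
Let $\{B_n\}$ be a bounded sequence of operator matrices over spaces $L^p(Z_n)$. Suppose that it is band-dominated for one or two given sequences of distance ratio metrics, and that $\lim_\omega\mu(B_n)=0$. Then there are points $z_n\in Z_n$ with the following property. For each $\eps>0$ there are $D$ and unit vectors $f_n$, supported within distance $D$ of $z_n$ in each metric, such that $\lim_\omega\|B_nf_n\|<\eps$.
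\end{lem}

\begin{proof}
Assume $\|B_n\|\le1$. Fix one metric and $\delta\le1/2$. Omitting $n$, choose $B'$ of width at most $R$ with $\|B-B'\|\le\delta$. For large $L$ and uniformly distributed $(u,v)\in[0,1)\times[0,1)^d$, partition $\{\rho>0\}$ into the cells
\[\{L(k+u)\le\log\rho<L(k+1+u)\}\ \cap\ Le^{L(k+1+u)}\big(v+z+[0,1)^d\big),\]
where $k\in\Zb$ and $z\in\Zb^d$. Their $j$-diameters are at most $\log(1+\sqrt d\,Le^L)$.

Call $x$ good if $\log\rho(x)$ has distance more than $R+1$ from $L(u+\Zb)$, and $x$ has distance more than $e^{R+1}\rho(x)$ from the boundary of its cube. A given point is good with probability at least $1-(2R+2+2de^{R+1})/L$. For suitable $L=L(R,\delta)$ and any $f\ne0$, some choice of $(u,v)$ therefore gives $\|f-f'\|\le\delta\|f\|$, where $f'$ is the restriction of $f$ to the good points.

Let $S_i$ be the good part of the $i$th cell. Its $j$-distance from the other cells exceeds $R$. So the functions $B'\chi_{S_i}f$ have disjoint supports, and some nonzero piece $h=\chi_{S_i}f$ satisfies $\|B'h\|/\|h\|\le\|B'f'\|/\|f'\|$. It follows that
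\[\frac{\|Bh\|}{\|h\|}\le\frac{\|Bf\|}{\|f\|}+6\delta,\]
while the diameter of $S_i$ is bounded in terms of $\delta$, uniformly in $n$.

Start with a unit vector $f$ such that $\|B_nf\|\le\mu(B_n)+1/n$. Apply this step successively with $\delta=2^{-n},2^{-n+1},\dots,2^{-1}$, once for each metric at each stage. We obtain nested nonzero restrictions of $f$. After stage $\delta=2^{-k}$, the quotient is at most $\mu(B_n)+1/n+24\cdot2^{-k}$, and the diameters are at most some $D_k$. Choose $z_n$ in the last restriction set.
\end{proof}

\subsection{Proof of the stability criterion}

We first study sequences that stay near one point. Let $\rho_n=\kappa_n+d_{E_n}$, where the $E_n$ are uniformly porous, $0\le\kappa_n\to0$ and $\rho_n(0)=1$. All limits are now taken along $\omega$. Then $\rho_n\to d_E$ for a porous set $E$. Put $O=\Rb^d\setminus E$.

For a bounded sequence $f=(f_n)$ in $L^p$ write $\|f\|_\omega=\lim\|f_n\|$. Call $f$ \emph{tight} if $\|(1-\chi_S)f\|_\omega$ can be made arbitrarily small with compact $S\subset O$. For $\omega$-almost all $n$, the $j$-balls of a fixed radius about $0$ lie in a fixed compact subset of $O$, and conversely. Hence band-dominated sequences preserve tightness.

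Let $F_n$ be singular sets of admissible symbols. Choose cutoffs $\theta_n^t$ that equal $1$ on $F_n(t)$, vanish outside $F_n(2t)$ and have Lipschitz constant at most $C/t$. For sets of bounded cardinality take
\[\theta_n^t=1-\prod_{\eta\in F_n}\big(1-\varphi((\cdot-\eta)/2t)\big),\]
which is bounded in every $M^q$. Otherwise $p=2$, and we take a piecewise linear function of $d_{F_n}/t$. Let $\Vc$ be the space of tight $f$ with $W^0(\theta_n^t)f_n\to0$ for every $t>0$.

\begin{lem}\label{LComm}
Let $(b_n)$ be admissible with singular sets $F_n$. Let $(a_n)$ be bounded and converge locally uniformly on $O$ to a continuous function. Then $\{a_nI\}$ and $\{W^0(b_n)\}$ preserve $\Vc$, and $[a_nI,W^0(b_n)]f_n\to0$ for $f\in\Vc$.
\end{lem}

\begin{proof}
The convolutions preserve tightness by Proposition \ref{PBand}, and they commute with the cutoffs. On any finite family of tight sequences, $a_n$ can be replaced, with arbitrarily small error, by a fixed Schwartz function $a$ with compact spectrum. For large $t'$ we have $W^0(\theta_n^t)aI=W^0(\theta_n^t)aW^0(\theta_n^{t'})$. This proves the invariance of $\Vc$, and shows that $[aI,W^0(b_n\theta_n^t)]f_n\to0$.

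The remaining symbol $b_n(1-\theta_n^t)$ has Lipschitz constant at most $C/t$. Writing $a$ as a Fourier integral, we see that the corresponding commutator has $L^2$-norm at most $Ct^{-1}\int|\zeta||\hat a(\zeta)|\,d\zeta$. Interpolate and let $t\to\infty$.
\end{proof}

The next step is the subtraction of weak limits known from concentration-compactness arguments.

\begin{lem}\label{LFinite}
Let the $F_n$ have bounded cardinality.

(a) A tight $f$ lies in $\Vc$ if and only if $e^{-i\xi_n\cdot x}f_n\to0$ weakly for every choice of $\xi_n\in F_n$.

(b) Let $\{A_n\}$ be bounded. Suppose that for each such choice $e^{-i\xi_n\cdot x}A_ne^{i\xi_n\cdot x}$ has a $*$-strong limit that is bounded below. If $\|f\|_\omega\le C\|\Ab f\|_\omega$ on $\Vc$, then such an estimate holds for all tight $f$.
\end{lem}

\begin{proof}
(a) For necessity, test against functions with compact spectrum. For sufficiency, use that $W^0(\varphi(\cdot/2t))\chi_S$ is compact for compact $S$.

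(b) Enumerate $F_n=\{\xi_n^1,\dots,\xi_n^m\}$, allowing repetitions. Select a maximal set of indices $l$ for which the mutual distances tend to $\infty$. Let $B_l$ be the corresponding limits of the operators, and let $h_l$ be the weak limit of $e^{-i\xi_n^l\cdot x}f_n$. Since the adjoints converge strongly, $B_lh_l$ is the weak limit of $e^{-i\xi_n^l\cdot x}A_nf_n$. Thus $\|h_l\|\le\|\Ab f\|_\omega/\mu(B_l)$.

By (a) and the Riemann--Lebesgue lemma, the sequence $f_n-\sum_le^{i\xi_n^l\cdot x}h_l$ lies in $\Vc$. Here we use that each unselected frequency differs from a selected one by a convergent sequence. Apply the assumed estimate to this sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TLower}]
Suppose that all snapshots are bounded below, but $\lim_\omega\mu(A_n)=0$ for some $\omega$. Let $E_n,F_n$ be common singular sets of the finitely many generators that occur in $K_n$ in \eqref{apriori}. By Proposition \ref{PBand}, \emph{every} member of $\Ac$ is band-dominated for $(d_{E_n})$. Whenever we conjugate so that $d_{E_n}(0)=1$, Lemma \ref{LComm} gives $K_nf_n\to0$ on $\Vc$. Hence
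\begin{equation}\label{onV}
\|f\|_\omega\le C\|\Ab f\|_\omega\qquad(f\in\Vc).
\end{equation}

\emph{Case $p\ne2$.} Apply Lemma \ref{LLoc} to $\Ab$, and conjugate so that $z_n=0$ and $d_{E_n}(0)=1$. We get tight sequences with $\|f\|_\omega=1$ and $\|\Ab f\|_\omega$ arbitrarily small. This contradicts \eqref{onV} and Lemma \ref{LFinite}(b).

\emph{Case $p=2$.} Here we localize in space and frequency simultaneously. Let $\mathcal Q_n$ be the Whitney cubes of $\Rb^d\setminus E_n$, and consider the isometry
\[M_nf=(\chi_Qf)_{Q\in\mathcal Q_n}.\]
It is multiplication by an $\ell^2$-valued function that is locally constant outside $E_n\cup\bigcup_Q\partial Q$. These sets are uniformly porous, because the inner half of any ball of radius $r$ meets a Whitney cube of size at least a constant times $r$. So $M_n$ is an admissible vector coefficient. Define
\[B_nv=\big(M_nA_nM_n^*v,\ v-M_nM_n^*v\big).\]
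Then $\mu(B_n)\le\mu(A_n)$.

After a Fourier transform, $B_n$ acts over $Z_n=\mathcal Q_n\times(\Rb^d\setminus F_n)$. It is band-dominated for the metric of $d_{E_n}$ on the centers of the cubes, since the cubes have bounded $j$-diameter. It is band-dominated for the metric of $d_{F_n}$ on the frequencies by Proposition \ref{PBand}(b).

Lemma \ref{LLoc} gives points $(Q_n,\xi_n)$. Conjugate so that $Q_n$ has center $0$, $d_{E_n}(0)=1$ and $\xi_n=0$. For each $\eps$ we obtain unit vectors $v_n$ with boundedly many nonzero components. Their cubes lie in a compact set $S\subset O$, and their spectra lie in
\[\{\xi:\ |\xi|\le e^Dt_n,\ d_{F_n}(\xi)\ge e^{-D}t_n\},\qquad t_n:=d_{F_n}(0).\]
The tight sequence $f_n=M_n^*v_n=\sum_Q\chi_Qv_{n,Q}$ satisfies
\[\|f\|_\omega\ge1-\eps,\qquad\|\Ab f\|_\omega\le\eps.\]
The numbers $t_n$ do not depend on $\eps$. There are two possibilities.

If $\lim t_n<\infty$, the spectra stay in a fixed ball, so the functions $\chi_Sv_{n,Q}$ range over a relatively compact set. Thus $f_n$ converges in norm. As $\eps$ is arbitrary, the snapshot $\lim A_n$ is not bounded below, a contradiction.

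If $\lim t_n=\infty$, then for fixed $t$ the $j$-distance from these spectra to $F_n(2t)\setminus F_n$ tends to $\infty$. Since $\{M_n^*\}$ is band-dominated on the Fourier side, $W^0(\theta_n^t)f_n\to0$. So $f\in\Vc$, which contradicts \eqref{onV} for small $\eps$.
\end{proof}

\subsection{Fredholm operators and finite sections}

A \emph{limit operator} of $A$ is a $*$-strong limit of $U_{g_k}^{-1}AU_{g_k}$, where $g_k$ leaves every compact subset of $G$.

\begin{cor}\label{CFred}
Let the constant sequence $\{A\}$ be a square matrix over $\Ac$. Then $A$ is Fredholm if and only if all its limit operators are invertible.
\end{cor}

\begin{proof}
If $A$ is Fredholm, then $\|f\|\le C\|Af\|+\|Kf\|$ with $K$ compact, and similarly for $A^*$. Since $U_{g_k}\to0$ weakly, all limit operators are invertible.

Conversely, the compact operators $L_n=\varphi(\cdot/n)W^0(\varphi(\cdot/n))$ form a member of $\Ac$ and tend strongly to $I$. In every snapshot of the column $(A,L_n)$, either the first entry is a limit operator or the second is $I$. Theorem \ref{TLower} gives $\|f\|\le C(\|Af\|+\|L_nf\|)$ for large $n$. The same argument applies to $A^*$.
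\end{proof}

Let $\Omega\ne\emptyset$ be a bounded open set with porous boundary. Its \emph{tangent sets} are the limits, locally in measure, of sets $(\Omega-y_k)/r_k$ with $r_k\to0$. They include $\Rb^d$. Write $W_D(b)$ for the compression of $W^0(b)$ to $L^p(D)$. Symbols may be square matrices.

\begin{cor}\label{CKozak}
(a) If $b$ is homogeneous of degree $0$ and smooth outside $0$, then
\[\operatorname{sp}_{\rm ess}W_\Omega(b)=\bigcup\{\operatorname{sp}W_D(b):D\text{ a tangent set of }\Omega\}.\]

(b) Suppose that all tangent sets are translates of cones, as for $C^1$ domains and polyhedra. Let $F$ be finite, and let $b$ be an $M^p$-limit of admissible symbols with singular set $F$. Then $\{W_{n\Omega}(b)\}$ is stable if and only if
\begin{itemize}
\item[(i)] $W_D(b)$ is invertible for every tangent set $D$, and
\item[(ii)] $W_\Omega(b')$ is invertible for every $t\in F$ and every a.e.\ limit $b'$ of a subsequence of $b(t+\cdot/n)$.
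\end{itemize}
\end{cor}

\begin{proof}
Extend all compressions by the identity.

(a) Up to modulations, the limit operators of $W_\Omega(b-\lambda)$ are the $W_D(b-\lambda)$ with $D$ a tangent set, and compressions of constant matrices $b(\eta)-\lambda$. The latter are invertible if the operator with $D=\Rb^d$ is.

(b) The listed operators are snapshots. Conversely, assume (i) and (ii), and consider a snapshot along $(y_k,s_k,\eta_k)$. We may assume that $s_k/n_k$ converges in $[0,\infty]$.

If the limit is $0$, the snapshot is $W_D(b')$ with $D$ a tangent set. Since $D$ is a translate of a cone, this is a $*$-strong limit of isometric copies of $W_D(b)$, hence invertible. If the limit is $\infty$, the snapshot is $I$. Otherwise it is $I$, or similar to an operator in (ii), or the compression of a constant matrix in the essential range of $b$. Such a matrix is invertible because $W^0(b)$ is.
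\end{proof}

For $b\in\mathbb C+\widehat{L^1}$, condition (ii) follows from (i), and we recover Kozak's criterion. For a general Lipschitz or fractal $\Omega$, Theorem \ref{TMain} applies with the full list of snapshots.

\subsection{Uniformly continuous symbols and splines}

The shifts $V_yf=f(\cdot-y)$, $y\ne0$, have no strong limits under unbounded magnification. To include them, we treat all scales below $1$ together, as in \cite{MSS}. Put $P_m=\chi_{[-m,m]^d}I$. An operator $K$ is \emph{$\Pc$-compact} if $\|K-P_mKP_m\|\to0$. A bounded sequence converges \emph{$\Pc$-strongly} if its products with each $P_m$, on either side, converge in norm.

Fix uniformly porous sets $E_n\ni0$ and a nonempty set $\Lambda\subset\Rb^d$. Let $\Bc$ be the closed algebra generated by the null sequences and by the following.
\begin{enumerate}
\item Admissible $\{a_nI\}$ with singular sets $E_n$, such that the integer translates of all $a_n$ form a relatively compact set in $L^\infty_{\rm loc}$.
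\item Constant sequences $\{W^0(b)\}$, where $b$ is admissible with finite singular set in $\Lambda$.
\item Constant sequences $\{T\}$, where $T$ commutes with integer shifts and is band-dominated in the Euclidean metric. For $\eta\in\Lambda$ we require that $U_{(y,s,\eta)}^{-1}TU_{(y,s,\eta)}$ tend $*$-strongly to a multiple of $I$ as $s\to\infty$, uniformly in $y$.
\item Constant sequences of $\Pc$-compact operators.
\end{enumerate}
A \emph{$\Ws$-snapshot} is a $\Pc$-strong limit of $V_{-y_k}A_{n_k}V_{y_k}$ with $y_k\in\Zb^d$ and $n_k\to\infty$. An \emph{$\Hs$-snapshot} is a snapshot with $s_k\to\infty$ and a fixed $\eta\in\Lambda$.

\begin{thm}\label{TLattice}
A square matrix $\Ab$ over $\Bc$ is stable if and only if all its $\Ws$- and $\Hs$-snapshots are invertible.
\end{thm}

\begin{proof}
By Proposition \ref{PBand}, all generators are band-dominated for $\rho_n=1+d_{E_n}$. The same proposition with $E_n=\{0\}$ shows that the operators of type 2 multiply the $\Pc$-compact operators into themselves, as those of the other types clearly do. Hence both kinds of limits exist along ultrafilters and are contractive homomorphisms. Necessity follows. By duality, it remains to exclude $\lim_\omega\mu(A_n)=0$.

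Call a $\Ws$-snapshot \emph{frozen} if $d_{E_{n_k}}(y_k)\to\infty$. In such a limit, type 1 becomes constant, type 4 vanishes, and types 2 and 3 are unchanged. So the frozen snapshots of $\Ab$ form a totally bounded set in norm. It is closed by a diagonal argument. Thus they all satisfy $\mu\ge c$ for some $c>0$. Choose a polynomial $\Ab'$ in the generators with $\limsup\|A_n-A_n'\|<c/4$, and a finite nonempty $F\subset\Lambda$ containing its singular frequencies.

Lemma \ref{LLoc} gives points which we may round to $y_n\in\Zb^d$. Put $s_n=\rho_n(y_n)$. If $\lim s_n<\infty$, then for each $\eps$ the vectors of that lemma stay within a bounded Euclidean distance of $y_n$. The $\Ws$-snapshot along $(y_n)$ is then not bounded below, a contradiction.

So $\lim s_n=\infty$. Conjugate by $U_{(y_n,s_n,0)}$, and form $\Vc$ with $F_n=s_nF$. All generators preserve $\Vc$, by Lemma \ref{LFinite}(a) and the existence of the $\Hs$-limits. On $\Vc$, the generators of $\Ab'$ commute in the limit with each $\psi\in C_c(O)$. For type 2 this is Lemma \ref{LComm}. For type 3 it is the standard commutator property of band-dominated operators \cite[Theorem 2.1.6]{RRS}. Type 4 annihilates tight sequences, since $0\in E_n$.

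Let $\psi$ be supported in a sufficiently small ball about $x_0\in O$, and let $f\in\Vc$. In $\Ab'\psi f$ we may then replace each coefficient by its limiting value at $x_0$, with error at most $(c/4)\|\psi f\|_\omega$. What results is a rescaled frozen snapshot of $\Ab'$, for which $\mu\ge3c/4$. Hence
\[\|\psi\Ab'f\|_\omega=\|\Ab'\psi f\|_\omega\ge(c/2)\|\psi f\|_\omega.\]
Sum the $p$th powers over a finite family with $\sum\psi_i^p\le1$, where equality holds on a given compact subset of $O$. By tightness, $\|\Ab'f\|_\omega\ge(c/2)\|f\|_\omega$. So $\|\Ab f\|_\omega\ge(c/4)\|f\|_\omega$ on $\Vc$. Lemma \ref{LFinite}(b) now contradicts Lemma \ref{LLoc}.
\end{proof}

Take $d=1$, $E_n=\{0,\pm n\}$ and $\Lambda=\Rb$. Then $\Bc$ contains the whole algebra of \cite[Section 3.2]{MSS}, of which the finite section sequences form only a part. Indeed, symbols in $\BUC_p$ give type 3 by \cite[Corollary 8 and Lemma 17]{MSS}, and Proposition \ref{PApprox} covers the remaining symbols. A coefficient of \cite{MSS} differs from its dilation average, cut off smoothly near $0$, by a function vanishing at infinity.

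Here is an application to splines. Let $\Omega$ and $b$ be as in Corollary \ref{CKozak}(a). Consider the Galerkin method for $W_\Omega(b)$ with piecewise constant functions on the cubes of mesh $1/n$ inside $\Omega$. Its matrices are $T_{Y_n}$, where
\[Y_n=\{z\in\Zb^d:z+[0,1]^d\subset n\Omega\},\quad
T_Y=(t_{z-z'})_{z,z'\in Y},\quad t_z=\int_{z+[0,1]^d}W^0(b)\chi_{[0,1]^d}.\]

\begin{cor}
The sequence $\{T_{Y_n}\}$ is stable on $\ell^p$ if and only if $W_\Omega(b)$ is invertible and $T_Y$ is invertible on $\ell^p(Y)$ for every pointwise limit $Y$ of sets $Y_{n_k}-y_k$, where $y_k\in\Zb^d$ and $n_k\to\infty$.
\end{cor}

\begin{proof}
Let $\Pi$ be averaging over the unit lattice cubes. It is of type 3 for $\Lambda=\{0\}$, with limit $I$. Put $\Omega_n=Y_n+[0,1]^d$. The sets $E_n=\{0\}\cup\partial\Omega_n$ are uniformly porous by (P). Apply Theorem \ref{TLattice} to $R_nW^0(b)R_n+I-R_n$, where $R_n=\chi_{\Omega_n}\Pi$.

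The $\Ws$-snapshots correspond to the $T_Y$. The $\Hs$-snapshots correspond to the $W_D(b)$, where $D$ is a limit of translated and dilated copies of $\Omega$. These include $W_\Omega(b)$, and all are $*$-strong limits of isometric copies of it.
\end{proof}

\subsection{Necessity of porosity}

\begin{proof}[Proof of Theorem \ref{TSharp}]
Sufficiency is Theorem \ref{TMain}. Suppose that $E$ is not porous; the case of $F$ follows by a Fourier transform. After conjugations we may assume that $0\in F_n$ and $d_{E_n}\le1/n$ on $[-1,1]$. Let $w$ be smooth and unimodular, equal to $1$ outside $[-1,1]$, with winding number one. Put
\[a_n=w\cdot\big(1+\tfrac12\varphi(x)\cos nx\big),\qquad P=W^0(\chi_{(0,\infty)}),\qquad A_n=a_nP+I-P.\]
These data satisfy \eqref{data}, with bounds for derivatives of all orders. Each $A_n$ has nonzero index, so the sequence is unstable.

Consider a snapshot along $(y_k,s_k,\eta_k)$. Passing to a subsequence, the conjugates of $P$ tend strongly to a shift invariant orthogonal projection $P'$. If $P'=0$, the snapshot is $I$. Let $P'\ne0$. Then $(y_k,s_k)$ has no accumulation point in $\Rb\times(0,\infty)$, since otherwise the factor $\cos nx$ would prevent strong convergence.

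Along a further subsequence, the rescaled $w$ therefore tends locally in measure to a unimodular constant $c$. The other factor of $a_n$ has a weak-$*$ limit $m$ with $1/2\le m\le3/2$. The snapshot is $cmP'+I-P'$. It is triangular, with invertible diagonal blocks $cP'mP'$ and $I$. So all snapshots are invertible.
\end{proof}

For $d\ge2$, porosity on lines cannot be weakened to porosity. Take $a_n=\chi_{\{|x_1|<1/n\}}$ and $b_n=\chi_{\{|\xi_2|<1/n\}}$. Then $a_nW^0(b_n)$ is a nonzero orthogonal projection, so $I-a_nW^0(b_n)$ is never invertible. After conjugation, the first factor tends to $0$ if $ns_n\to\infty$, and the second does if $s_n/n\to0$. Hence every snapshot is $I$.

\section{Conclusions}

The criteria of \cite{Ko,RSS,KMS,MSS} require continuous symbols, or one variable and singularities that become piecewise constant under magnification. Theorem \ref{TMain} replaces these restrictions by a geometric condition on the singular sets, and on $L^2(\Rb)$ this condition is exact. The list of snapshots becomes longer, and their invertibility remains a separate problem. Corollary \ref{CKozak} shows how the list shrinks when the geometry is conical.

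The method differs as well. The earlier proofs identify local algebras one by one. Here the uncertainty principle separates the scales near the singular sets, and this makes the whole algebra band-dominated. When the singular set is one point of the line, Proposition \ref{PBand} reflects the familiar passage to Mellin convolutions. The proposition shows that no such symmetry is needed.

We have not treated the flip operator or the asymptotics of approximation numbers, both of which are covered in \cite{MSS} for its class. Two further cases are left open: symbols with fractal singular sets for $p\ne2$, and symbols that jump across hypersurfaces for $d\ge2$. The last example shows that the second case needs more transformations than those in $G$.

\end{document}
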